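\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gnp}{\mathcal{G}_{n,p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cl}[1]{\langle #1\rangle_r}

\title{A short proof of the sharp threshold for\\ contagious sets in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Angel and Kolesnik located the sharp threshold at which the Erd\H{o}s--R\'enyi graph $\Gnp$ acquires a set of $r$ vertices that infects the whole graph under $r$-neighbour bootstrap percolation. We give a short, self-contained proof of their theorem, for all $r\ge2$.

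The sub-critical case follows from Markov's inequality for a product of independent random variables. In the super-critical case we replace the second moment method by a planting argument, which needs growth probabilities only up to a factor $n^{o(1)}$. In both cases the critical constant comes from a Riemann sum for the same integral.
\end{abstract}

\section{Introduction}

\subsection{Bootstrap percolation}

Fix an integer $r\ge2$. In \emph{$r$-bootstrap percolation} on a graph $\Gamma$, an infection spreads from an initial set of vertices $I$ by the rule that a vertex with $r$ or more infected neighbours becomes permanently infected. We write $\cl{I,\Gamma}$ for the set of vertices that the infection reaches, and call $I$ \emph{contagious} if this is the whole vertex set. A graph is \emph{susceptible} if it has a contagious set of size $r$. Let $p_c(n,r)$ be the infimum of those $p$ for which $\Gnp$ is susceptible with probability at least $1/2$.

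The model goes back to Chalupa, Leath and Reich~\cite{CLR79}. On $\Gnp$, the behaviour of an initial set chosen independently of the graph was determined by Janson, {\L}uczak, Turova and Vallier~\cite{JLTV12}. Feige, Krivelevich and Reichman~\cite{FKR17} allowed the set to depend on the graph, and found $p_c(n,r)$ up to constant factors. The sharp result is due to Angel and Kolesnik~\cite{AK18}.

\begin{thm}[Angel and Kolesnik]\label{T_main}
Fix $r\ge2$ and $\alpha>0$, and put
\[
p=\left(\frac{\alpha}{n\log^{r-1}n}\right)^{1/r},\qquad
\alpha_r=(r-1)!\left(\frac{r-1}{r}\right)^{2(r-1)},\qquad
\beta=\left(\frac{(r-1)!}{\alpha}\right)^{1/(r-1)}.
\]
With high probability, the following statements hold.
\begin{enumerate}
\item[(i)] If $\alpha<\alpha_r$, then $|\cl{I,\Gnp}|\le\beta\log n$ for all sets $I$ of size $r$.
\item[(ii)] If $\alpha>\alpha_r$, then $\Gnp$ is susceptible.
\end{enumerate}
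Consequently $p_c(n,r)=(1+o(1))\big(\alpha_r/(n\log^{r-1}n)\big)^{1/r}$.
\end{thm}

The proof in~\cite{AK18} rests on a recurrence for the number of edge-minimal susceptible graphs. Its solution is bounded above using estimates for the polylogarithm. A triangle-free variant is bounded below by spectral analysis and a further induction. The second moment method and a sprinkling argument then give (ii). The same authors later proved a large deviation theorem~\cite{AK21}, by discrete calculus of variations, which gives another route to (i). We know of no other proof of (ii).

The proof below uses no recurrence, variational problem, variance estimate or sprinkling. Its only outside ingredients are three textbook facts.
\begin{itemize}
\item \emph{Harris' inequality}~\cite{H60}: if $f$ and $g$ are decreasing functions of the edge set of $\Gnp$, then $\E[fg]\ge\E f\,\E g$.
\item \emph{Mantel's theorem}~\cite{M07}: a triangle-free graph on $j$ vertices has at most $j^2/4$ edges.
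\item \emph{Chernoff's bound}: if $N$ is binomial, then $\P(N\le\E N/2)\le e^{-\E N/8}$.
\end{itemize}

\subsection{The cost of survival}

Throughout, $G=\Gnp$ has vertex set $[n]$, with $p$ as in Theorem~\ref{T_main}, and $n$ is large. All asymptotic estimates are uniform in everything except $r$ and $\alpha$. Put
\[
\eps=np^r=\frac{\alpha}{\log^{r-1}n},\qquad
\theta=\left(\frac{(r-1)!}{\eps}\right)^{1/(r-1)}=\beta\log n,
\]
and, for $t>0$,
\[
\lambda(t)=\min\left\{1,\frac{\eps t^{r-1}}{(r-1)!}\right\}=\min\{1,t/\theta\}^{r-1},
\qquad
\phi(t)=\lambda(t)-1-\log\lambda(t).
\]
Informally, for $t\le\theta$ the $t$th infected vertex causes a Poisson number of new infections, with mean about $\lambda(t)$. Raising this mean to $1$ costs a factor $e^{-\phi(t)}$ in probability.

The function $\phi$ is non-increasing and vanishes on $[\theta,\infty)$. Moreover,
\begin{equation}\label{E_int}
\int_0^\infty\phi(t)\,dt
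=\theta\int_0^1\big(x^{r-1}-1-(r-1)\log x\big)\,dx
=\frac{(r-1)^2}{r}\,\theta
=(r-\zeta)\log n,
\end{equation}
where
\[
\zeta=r\left(1-(\alpha_r/\alpha)^{1/(r-1)}\right).
\]
Note that $\zeta$ has the same sign as $\alpha-\alpha_r$.

\subsection{Outline of the proof}

In Section~\ref{S_LB} we show that, in expectation, at most $n^{\zeta+o(1)}$ sets of size $r$ infect more than $\theta$ vertices. This proves (i).

In Section~\ref{S_UB} we call a set of size $r$ \emph{viable} if it infects at least $k$ vertices, where $k\approx\log^{4/3}n$. A direct count shows that, in expectation, at least $n^{\zeta-o(1)}$ sets are viable by way of a triangle-free graph with layers of equal size. The main step is to show that adding one such graph to $G$ creates far fewer than $n^\zeta$ new viable sets, when $\zeta>0$. Harris' inequality then shows that $G$ is unlikely to have no viable set. Finally, a union bound shows that all viable sets are contagious.

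Several of the ideas are borrowed. The exploration in Section~\ref{S_explore} is that of Scalia-Tomba~\cite{ST85} and~\cite{JLTV12}. The integral \eqref{E_int} is a special case of the rate function in~\cite{AK21}. From~\cite{AK18} we take the restriction to triangle-free graphs, the use of Mantel's theorem on overlaps of about $2r$ vertices, and the removal of negative information by a correlation inequality. The identity that begins Section~\ref{S_end} is the harmonic mean formula of Aldous~\cite{A89}. We combine it with Harris' inequality in the spirit of the proofs of Janson's inequality in~\cite{BS89,RW15}. What is new here is the proof of Proposition~\ref{P_SC}, the count in Lemma~\ref{L_count}, and the use of the planting estimate, Lemma~\ref{L_plant}, in place of approximate independence.

\section{Lower bound for $p_c(n,r)$}\label{S_LB}

This section is devoted to the following estimate. It holds on both sides of the threshold, and is used again in Section~\ref{S_UB}.

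\begin{prop}\label{P_SC}
For every $\alpha>0$, the expected number of $r$-sets $I\subset[n]$ with $|\cl{I,G}|>\theta$ is at most $n^{\zeta+o(1)}$.
\end{prop}

\subsection{Infecting one vertex at a time}\label{S_explore}

Fix a linear order on $[n]$. The \emph{infection sequence} of an $r$-set $I$ in a graph $\Gamma$ on $[n]$ starts with the elements $v_1,\dots,v_r$ of $I$, in order. For $t\ge r$, a vertex is \emph{eligible at time $t$} if it lies outside $\{v_1,\dots,v_t\}$ and has at least $r$ neighbours in this set. We let $v_{t+1}$ be the least eligible vertex, and stop if there is none. The sequence lists $\cl{I,\Gamma}$, and we denote its length by $\tau$.

For fixed $I$, the infection sequence in $G$ can be generated as follows. Give each $u\notin I$ an infinite sequence of independent coins with success probability $p$. When $v_t$ is listed, use the $t$th coin of each $u\notin I\cup\{v_1,\dots,v_t\}$ to decide whether $uv_t$ is an edge. No pair is examined twice, and each is decided by a fresh coin, so the sequence has the correct law.

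Let $Y_u$ be the position of the $r$th success among the coins of $u$. The variables $Y_u$, $u\notin I$, are independent and identically distributed, with
\begin{equation}\label{E_Y}
\P(Y_u=t)\le\binom{t-1}{r-1}p^r\le\frac{\lambda(t)}{n}
\qquad\text{for }r\le t\le\theta.
\end{equation}
For $r\le t\le\tau$, we have $Y_u\le t$ exactly when $u$ is one of $v_{r+1},\dots,v_t$ or is eligible at time $t$. In particular,
\begin{gather}
Y_{v_{t+1}}\le t\qquad\text{for }r\le t<\tau,\label{E_alive}\\
|\{u\notin I:Y_u\le\tau\}|=\tau-r.\label{E_dead}
\end{gather}

\subsection{Sub-critical bounds}

\begin{proof}[Proof of Proposition~\ref{P_SC}]
Fix $I$, let $s=\lfloor\theta\rfloor$, and consider
\[
W=\prod_{u\notin I:\ Y_u\le s}\frac1{\lambda(Y_u)}.
\]
By independence and \eqref{E_Y},
\[
\E W\le\left(1+\sum_{t=r}^s\frac{\lambda(t)}{n}\left(\frac1{\lambda(t)}-1\right)\right)^{n}
\le\prod_{t=r}^s e^{1-\lambda(t)}.
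\]
The function $1/\lambda$ is non-increasing and at least $1$. Hence, if $\tau>s$, then \eqref{E_alive} gives $W\ge\prod_{t=r}^s1/\lambda(t)$. By Markov's inequality,
\begin{equation}\label{E_surv}
\P(\tau>s)\le\prod_{t=r}^s\lambda(t)e^{1-\lambda(t)}
=\exp\left(-\sum_{t=r}^s\phi(t)\right)
\le\exp\left(-\int_r^{s+1}\phi(t)\,dt\right).
\end{equation}
Since $s+1>\theta$ and $\int_0^r\phi=O(\log\theta)$, the right hand side is $n^{\zeta-r+o(1)}$ by \eqref{E_int}. Summing over $I$ completes the proof.
\end{proof}

\begin{rem}
The proof of \eqref{E_surv} works for every integer $s\in[r,\theta]$. For $s\sim b\log n$, it bounds the expected number of $r$-sets that infect more than $s$ vertices by $n^{f(b)+o(1)}$, where
\[
f(b)=r+b\log\left(\frac{\alpha b^{r-1}}{(r-1)!}\right)-\frac{\alpha b^r}{r!}-(r-2)b.
\]
This recovers the refinement of (i) in~\cite{AK18}, in which $\beta$ is replaced by any constant larger than the root of $f$.
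\end{rem}

\section{Upper bound for $p_c(n,r)$}\label{S_UB}

We now turn to part (ii) of Theorem~\ref{T_main}. Put
\[
m=\lceil\log^{2/3}n\rceil,\qquad k=r+m^2,
\]
so that $m\log m\ll\log n\ll k=n^{o(1)}$. An $r$-set $I$ is \emph{viable} in a graph $\Gamma$ if $|\cl{I,\Gamma}|\ge k$. Let $X(\Gamma)$ be the number of viable sets in $\Gamma$. This is an increasing function of the edge set. As $k>\theta$, Proposition~\ref{P_SC} gives
\begin{equation}\label{E_EX}
\E X(G)\le n^{\zeta+o(1)}.
\end{equation}

\subsection{Triangle-free graphs with equal layers}

We first obtain a matching lower bound, using only triangle-free graphs.

\begin{lem}\label{L_count}
For each $r$-set $I$ there is a family $\cH_I$ of triangle-free graphs, each on $k$ vertices of $[n]$ and having $I$ as a contagious set, with the following property. To each $H\in\cH_I$ one can assign a decreasing event $\cD_{I,H}$, not depending on the edges of $H$, so that the events
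\[
\cE_{I,H}=\{H\subset G\}\cap\cD_{I,H},\qquad H\in\cH_I,
\]
are pairwise disjoint and satisfy $\sum_{H\in\cH_I}\P(\cE_{I,H})\ge n^{\zeta-r-o(1)}$.
\end{lem}

\begin{proof}
We build $H$ in layers $L_0,\dots,L_m$, and write $U_i=L_0\cup\dots\cup L_i$. Start with $L_0=I$ and no edges. In step $i=1,\dots,m$, consider the independent $r$-sets of the current graph that meet $L_{i-1}$. Let $\cS_i$ consist of the lexicographically first $a_i$ of them, where $a_i$ is a number specified below. Choose a set $L_i$ of $m$ vertices outside $U_{i-1}$. For each vertex of $L_i$, choose a member of $\cS_i$ and join the vertex to all of its elements.

Let $\cH_I$ be the family of graphs obtained in this way. They are triangle-free, because the neighbourhood of each new vertex is independent when it is added. The infection started from $I$ in $H$ reaches exactly $L_i$ in its $i$th round. Thus $I$ is contagious, and different choices give different graphs.

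We take $a_1=a_2=1$, which is possible since $L_0$ and $L_1$ are independent. For $i\ge3$, put $t=|U_{i-2}|\ge(i-2)m$ and $\lambda_i=\lambda((i-2)m)$. Each $v\in L_{i-1}$ has $r$ neighbours in $U_{i-2}$, and $U_{i-2}$ spans at most $rt$ edges. Hence at most $2rt^{r-2}$ of the sets formed by $v$ and $r-1$ vertices of $U_{i-2}$ contain an edge. The number of sets available for $\cS_i$ is therefore at least
\[
m\left(\binom{t}{r-1}-2rt^{r-2}\right)
\ge(m-C)\frac{t^{r-1}}{(r-1)!}
\ge\frac{(m-C)\lambda_i}{\eps},
\]
for a constant $C=C(r)$. We take $a_i=\lceil(m-C)\lambda_i/\eps\rceil$. Since $\eps\le\lambda_i$,
\begin{equation}\label{E_ai}
\eps a_i=(m+O(1))\lambda_i\qquad\text{for }i\ge3.
\end{equation}

Let $\cD_{I,H}$ be the event that $G$ has no edges inside $V(H)$ other than edges of $H$, and that no vertex outside $V(H)$ is adjacent to all elements of a member of $\cS_1\cup\dots\cup\cS_m$. A vertex in a layer above $L_i$ has at most $r-1$ neighbours in $U_{i-1}$ in the graph $H$. So, on $\cE_{I,H}$, the layer $L_i$ is precisely the set of vertices outside $U_{i-1}$ that are adjacent in $G$ to all elements of some member of $\cS_i$. In addition, $G$ and $H$ agree on $U_i$, and this determines $\cS_{i+1}$. Thus $H$ can be read off from $G$ and $I$ layer by layer, and the events $\cE_{I,H}$ are disjoint.

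It remains to add up their probabilities. Put $a=\sum_ia_i$, so that $\eps a=O(m^2)$. The vertices outside $V(H)$ behave independently, and so
\[
\P(\cE_{I,H})\ge p^{rm^2}(1-p)^{k^2}(1-ap^r)^n=(1+o(1))\,p^{rm^2}e^{-\eps a}.
\]
The number of graphs is
\[
|\cH_I|=\prod_{i=1}^m\binom{n-|U_{i-1}|}{m}a_i^m=(1+o(1))\prod_{i=1}^m\frac{(na_i)^m}{m!}.
\]
Therefore
\[
\sum_{H\in\cH_I}\P(\cE_{I,H})\ge(1+o(1))\prod_{i=1}^m\frac{e^{-\eps a_i}(\eps a_i)^m}{m!}.
\]
The first two factors are $e^{-O(m\log m)}$, as $\log(1/\eps)=O(\log m)$. By \eqref{E_ai} and Stirling's formula, the $i$th factor for $i\ge3$ is $\exp\big(-m\phi((i-2)m)+O(\log m)\big)$. Since $\phi$ is non-increasing, $\sum_{j\ge1}m\phi(jm)\le\int_0^\infty\phi$. The lemma follows from \eqref{E_int} and $m\log m\ll\log n$.
\end{proof}

\subsection{Planting creates few viable sets}

The next lemma is the only place where we use the absence of triangles.

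\begin{lem}\label{L_plant}
For every fixed triangle-free graph $H$ on $k$ vertices of $[n]$,
\[
\E\big[X(G\cup H)-X(G)\big]\le\Delta,
\]
where $\Delta=n^{\zeta-1/2+o(1)}+n^{o(1)}$ does not depend on $H$.
\end{lem}

\begin{proof}
Define all infection sequences using one uniformly random order on $[n]$, independent of $G$. Let $C_I(\Gamma)$ be the set of the first $\min\{k,\tau\}$ terms of the infection sequence of $I$ in $\Gamma$. For every $j$-set $J\subset[n]$ we have
\begin{align}
\sum_I\P\big(J\subset C_I(G)\big)&\le(k/n)^j\,n^r,\label{E_sym1}\\
\sum_I\P\big(J\subset C_I(G),\ I\text{ is viable in }G\big)&\le(k/n)^j\,\E X(G).\label{E_sym2}
\end{align}
Indeed, by symmetry the left hand sides depend only on $j$. Averaging over $J$ and using $\binom kj/\binom nj\le(k/n)^j$ gives both bounds.

Suppose that $I$ is viable in $G\cup H$ but not in $G$, and let $v_1,v_2,\dots$ be its infection sequence in $G\cup H$. Let $\ell\le k$ be the first time at which $\{v_1,\dots,v_\ell\}$ contains $2r$ vertices of $H$, or put $\ell=k$ if there is no such time. Let $J=\{v_1,\dots,v_\ell\}\cap V(H)$, and let $H[J]$ be the subgraph of $H$ induced by $J$.

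The graph $G\cup H[J]$ is contained in $G\cup H$, and the two agree on $\{v_1,\dots,v_\ell\}$. Hence the infection sequence of $I$ in $G\cup H[J]$ also begins with $v_1,\dots,v_\ell$: at each time $t<\ell$, the vertex $v_{t+1}$ is still eligible and no additional vertex is. It follows that one of the following holds:
\begin{enumerate}
\item[(a)] $|J|=2r$ and $J\subset C_I(G\cup H[J])$;
\item[(b)] $1\le|J|<2r$, $J\subset C_I(G\cup H[J])$, and $I$ is viable in $G\cup H[J]$.
\end{enumerate}
Here $J=\emptyset$ is excluded because $I$ is not viable in $G$.

Now fix a set $J\subset V(H)$ of size $j\le2r$. By Mantel's theorem, $H[J]$ has at most $j^2/4\le rj/2$ edges. The graph $G\cup H[J]$ is distributed as $G$ conditioned to contain these edges. So replacing $G$ by $G\cup H[J]$ increases the probability of any event by a factor of at most $p^{-rj/2}$. There are at most $k^j$ choices for $J$. Applying \eqref{E_sym1} to (a) and \eqref{E_sym2} to (b), we obtain
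\[
\E\big[X(G\cup H)-X(G)\big]\le\eta^{2r}n^r+\sum_{j=1}^{2r-1}\eta^j\,\E X(G),
\]
where
\[
\eta=\frac{k^2}{np^{r/2}}=\frac{k^2}{\sqrt{\eps n}}=n^{-1/2+o(1)}.
\]
The first term is $n^{o(1)}$, and the sum is at most $n^{\zeta-1/2+o(1)}$ by \eqref{E_EX}.
\end{proof}

\subsection{Viable sets are contagious}

Once $k$ vertices are infected, stopping early is so unlikely that we can afford a union bound over all initial sets. Estimates of this kind are standard; see~\cite{JLTV12}.

\begin{lem}\label{L_term}
With high probability, every viable set in $G$ is contagious.
\end{lem}

\begin{proof}
Fix $I$ and $k\le t<n$. In the notation of Section~\ref{S_explore}, the number $N_t$ of vertices $u$ with $Y_u\le t$ is binomial with parameters $n-r$ and $\pi_t=\P(Y_u\le t)$. By \eqref{E_dead}, $\tau=t$ implies $N_t=t-r$. Splitting the first $t$ coins into $r$ blocks, and asking for a success in each, gives
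\[
\pi_t\ge\big(1-e^{-p\lfloor t/r\rfloor}\big)^r\ge c\min\{1,pt\}^r
\]
for some $c=c(r)>0$.

If $t\le n/\log n$, then
\[
\frac{\E N_t}{t}\ge\frac c2\min\{n/t,\eps t^{r-1}\}\ge\frac c2\min\{\log n,\eps k^{r-1}\}\to\infty.
\]
So $\E N_t\ge2t$, and Chernoff's bound gives $\P(\tau=t)\le e^{-t/4}\le e^{-k/4}$.

If $t>n/\log n$, then $pt\ge n^{1/2-o(1)}$. Since $t<n$, the event $N_t=t-r$ requires some $Y_u>t$, and so $\P(\tau=t)\le n(1-\pi_t)\le rne^{-p\lfloor t/r\rfloor}$.

Both bounds are smaller than any fixed power of $1/n$, and there are at most $n^{r+1}$ pairs $(I,t)$.
\end{proof}

\subsection{Susceptibility with high probability}\label{S_end}

\begin{proof}[Proof of Theorem~\ref{T_main}]
If $\alpha<\alpha_r$, then $\zeta<0$, and (i) follows from Proposition~\ref{P_SC} and Markov's inequality.

Suppose that $\alpha>\alpha_r$, so that $\zeta>0$, and write $X=X(G)$. By Lemma~\ref{L_term}, it is enough to show that $\P(X=0)\to0$. For each $I$, the events $\cE_{I,H}$ of Lemma~\ref{L_count} are disjoint, and each implies that $I$ is viable. Hence, with the convention $0/0=0$,
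\begin{equation}\label{E_hm}
1\ge\P(X>0)=\sum_I\E\left[\frac{\one\{I\text{ is viable}\}}{X}\right]
\ge\sum_I\sum_{H\in\cH_I}\E\left[\frac{\one\{\cE_{I,H}\}}{X}\right].
\end{equation}

Fix $I$ and $H\in\cH_I$, and put $X_H=X(G\cup H)\ge1$. On $\cE_{I,H}$ we have $X=X_H$. Both $\one\{\cD_{I,H}\}$ and $1/X_H$ are decreasing functions of $G$, and they are jointly independent of the event $\{H\subset G\}$. By Harris' inequality,
\[
\E\left[\frac{\one\{\cE_{I,H}\}}{X}\right]
=\P(H\subset G)\,\E\left[\frac{\one\{\cD_{I,H}\}}{X_H}\right]
\ge\P(\cE_{I,H})\,\E\left[\frac1{X_H}\right].
\]
Next, $\one\{X=0\}X_H\le X_H-X$. So the Cauchy--Schwarz inequality and Lemma~\ref{L_plant} give
\[
\P(X=0)^2\le\E\big[\one\{X=0\}X_H\big]\,\E\left[\frac1{X_H}\right]
\le\Delta\,\E\left[\frac1{X_H}\right].
\]
Substituting the last two displays into \eqref{E_hm} and applying Lemma~\ref{L_count}, we find that
\[
\P(X=0)^2\le\frac{\Delta}{\sum_I\sum_{H\in\cH_I}\P(\cE_{I,H})}
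\le\frac{n^{\zeta-1/2+o(1)}+n^{o(1)}}{n^{\zeta-o(1)}}\to0.
\]
This proves (ii). Since susceptibility is an increasing property, (i) and (ii) give the asymptotics of $p_c(n,r)$.
\end{proof}

\end{document}
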